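\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\wind}{\operatorname{wind}}

\begin{document}

\title[Realizability of GKM graphs is undecidable]{Hamiltonian realizability of GKM graphs is undecidable}
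\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can decide whether an abstract GKM graph is the GKM graph of a compact Hamiltonian GKM space. This holds in complexity one and in every fixed valency at least $40$. To each locally injective map $S\to K$ of finite two-dimensional complexes with fibers of bounded size we attach an explicit GKM graph, which is realizable precisely when the map lifts to an embedding of $S$ into $K\times\C$. Using the rigidity of braid groups, we reduce Hilbert's tenth problem over the integers to this lifting problem. It follows that realizability is not characterized by the polynomiality of equivariant Gromov--Witten invariants, nor by any other computable list of tests. In contrast, we show that realizability by a smooth projective variety is decidable.
\end{abstract}

\maketitle

\section{Introduction}

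The fixed points and invariant spheres of a GKM space form a graph whose edges are labelled by weights of the acting torus. This graph determines the rational equivariant cohomology of the space \cite{GKM98}. For Hamiltonian and algebraic GKM spaces it also determines the equivariant Gromov--Witten invariants, by a theorem of Holmes and Muratore \cite{HM25} based on \cite{LS17,Hir23}. The labelled graphs were axiomatized by Guillemin and Zara \cite{GZ01}, and the \emph{realizability problem} asks which abstract GKM graphs come from a compact space.

In the Hamiltonian setting, Delzant's theorem \cite{Del88} settles this problem in complexity zero, that is, when the valency of the graph equals the rank of the torus. In complexity one there are already Hamiltonian examples with no invariant K\"ahler structure \cite{Tol98}. Goertsches, Konstantis and Zoller realized a large class of $3$-valent graphs by Hamiltonian spaces \cite{GKZ23}, and solved the smooth version of the problem in valency three \cite{GKZ22}; see also \cite{GKZ26}. Holmes and Muratore \cite[\S5.3]{HM25} proposed to attack the Hamiltonian problem with Gromov--Witten theory. Their localization formula can be evaluated on an abstract graph, and on a realizable graph it must return polynomials that obey the Kontsevich--Manin axioms. Holmes \cite{Hol26} has since derived strong restrictions on Hamiltonian GKM graphs from Gromov--Witten theory. One would like to complete such necessary conditions to a criterion.

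We show that no effective criterion exists. Our main results are the following.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro_main}
Fix $d\ge 40$. There is no algorithm that decides whether an abstract GKM graph of valency $d$ and torus rank $d-1$ is the GKM graph of a compact Hamiltonian GKM space.
\end{thm}

The input consists of the labelled graph alone. No moment polytope or symplectic class is prescribed.

\begin{thm}[Corollary~\ref{cor:GW}]
For every $d\ge 40$ there are infinitely many abstract GKM graphs of valency $d$ that are not realized by any compact Hamiltonian GKM space, although they admit a compatible connection and a moment map, and their equivariant Gromov--Witten invariants in all genera are polynomials satisfying the numerical Kontsevich--Manin axioms.
\end{thm}

The algebraic half of the problem has the opposite answer.

\begin{thm}[Theorem~\ref{thm:projective}]
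There is an algorithm that decides whether an abstract GKM graph is the GKM graph of a smooth complex projective variety.
\end{thm}

The proof of Theorem~\ref{thm:intro_main} is guided by the work of Karshon and Tolman \cite{KT03,KT14}. Their \emph{painting} records how the exceptional orbits of a complexity one space move in the reduced surfaces. They classify the spaces all of whose reduced spaces are surfaces, and these never have isolated fixed points. We show that the problem of finding a painting can be built into a GKM graph, in a way that persists for every symplectic class, and that this problem is undecidable. Paintings of K\"ahler spaces are trivial \cite{CKT26}, which fits with the contrast between the two categories.

Several other ingredients have a history. The equations of our local models are of the kind that appear in Cox rings of complexity one varieties \cite{HS10}. Embeddings of coverings into $K\times\C$ have long been studied through braid groups \cite{Han89}. Hilbert's tenth problem was used in \cite{CKMVW14} to show that the extension problem for maps into spheres is undecidable. In that problem the map is prescribed on a subcomplex. A GKM graph offers no such boundary condition, and we replace it by Castel's classification of the endomorphisms of braid groups \cite{Cas16}.

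After fixing conventions in Section~\ref{sec:GKM}, we proceed as follows.
\begin{itemize}
\item In Section~\ref{sec:paintings} we encode Diophantine equations as lifting problems for maps $\pi\colon S\to K$ of two-dimensional complexes (Theorem~\ref{thm:H10}).
\item In Section~\ref{sec:graph} we attach an abstract GKM graph $G(\pi)$ to such a map.
\item In Section~\ref{sec:construction} we construct a Hamiltonian GKM space with graph $G(\pi)$ from a solution of the lifting problem (Theorem~\ref{thm:sufficient}).
\item In Section~\ref{sec:converse} we recover a solution from an arbitrary Hamiltonian GKM space with graph $G(\pi)$ (Theorem~\ref{thm:necessary}).
\item In Section~\ref{sec:applications} we prove the three theorems above.
\end{itemize}

\section{GKM theory}\label{sec:GKM}

Let $T=(S^1)^n$, with Lie algebra $\ft=\R^n$ and weight lattice $\Z^n\subset\ft^*$.

\begin{defn}
An \emph{abstract GKM graph} of valency $d$ and torus rank $n$ is a finite connected simple $d$-valent graph with a \emph{weight} in $\Z^n$ attached to each oriented edge. Reversing an edge changes the sign of its weight, and the weights of the edges leaving a vertex are pairwise linearly independent.
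\end{defn}

\begin{defn}
A \emph{Hamiltonian GKM space} is a compact connected symplectic manifold $X$ with a Hamiltonian $T$-action that has finitely many fixed points and pairwise linearly independent tangent weights at each of them. Its \emph{GKM graph} has the fixed points as vertices and the invariant $2$-spheres as edges, labelled by their tangent weights. We call an abstract GKM graph \emph{realizable} if it arises in this way.
\end{defn}

Let $X$ be a Hamiltonian GKM space with graph $G$ and moment map $\mu\colon X\to\ft^*$. We use the following standard facts \cite{Ati82,GS82,Del88,GZ01}. The first one fixes the sign of $\mu$.
\begin{itemize}
\item[(F1)] If an edge from $q$ to $q'$ has weight $\alpha$, then $\mu(q')-\mu(q)\in\R_{>0}\cdot\alpha$.
\item[(F2)] The image $\mu(X)$ is the convex hull of $\mu(X^T)$. If all weights at $q$ are non-negative on $\xi\in\ft$, then $\langle\xi,\mu\rangle$ attains its global minimum at $q$.
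\item[(F3)] If the weights at some vertex are linearly independent, then $X$ is toric, and $\mu$ induces a homeomorphism $X/T\to\mu(X)$.
\item[(F4)] Let $\fh\subset\ft$ be the Lie algebra of a subtorus $H$, and let $G^{\fh}$ consist of all vertices of $G$ and of the edges whose weights vanish on $\fh$. The components of $X^H$ are Hamiltonian GKM spaces, and their graphs are the components of $G^{\fh}$.
\end{itemize}

\begin{thm}[{Karshon--Tolman \cite[\S2]{KT20}}]\label{thm:KT}
Suppose that $T$ acts effectively on $X$ and $\dim_\R X=2n+2$. Let $D\subset\mu(X)$ be the set of points whose preimage contains more than one orbit. Then $D$ is convex, and there is a homeomorphism $\mu^{-1}(D)/T\to D\times S^2$ whose first component is induced by $\mu$.
\end{thm}

\section{Paintings and Diophantine equations}\label{sec:paintings}

\subsection{Immersions}

\begin{defn}
An \emph{immersion} is a surjective, locally injective simplicial map $\pi\colon S\to K$ between finite simplicial complexes of dimension at most two, whose fibers have at most six points. A \emph{painting} of $\pi$ is a continuous map $f\colon S\to\C$ that is injective on every fiber of $\pi$.
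\end{defn}

By local injectivity, $\pi$ is injective on each simplex, and two simplices of $S$ with a common vertex and the same image are equal.

\begin{example}\label{ex:BU}
A triangulation of the double cover $S^2\to\R P^2$ is an immersion. By the Borsuk--Ulam theorem it has no painting.
\end{example}

A \emph{marked loop} $c=(\gamma;\gamma',\gamma'')$ is an oriented embedded simplicial circle $\gamma\subset K$ together with two disjoint lifts $\gamma',\gamma''\colon\gamma\to S$. Given a painting $f$, let $\wind(c)\in\Z$ be the winding number of
\[
f\circ\gamma'-f\circ\gamma''\colon\gamma\longrightarrow\C^\times .
\]
If the lifts of $\gamma$ are numbered, we write $\wind_{ab}(\gamma)$ for the winding number given by the lifts $a$ and $b$. These integers will be our unknowns.

\subsection{Three building blocks}

\begin{lem}[Linear equations]\label{lem:linear}
Let $c_1,\dots,c_l$ be marked loops of an immersion $\pi$, not necessarily distinct, and let $\varepsilon_1,\dots,\varepsilon_l\in\{\pm1\}$. One can compute an immersion $\pi'$ extending $\pi$ such that a painting of $\pi$ extends to a painting of $\pi'$ if and only if $\sum_i\varepsilon_i\wind(c_i)=0$.
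\end{lem}

\begin{proof}
Write $c_i=(\gamma_i;\gamma_i',\gamma_i'')$. Let $F$ be an oriented sphere with $l$ holes. Attach $F$ to $K$, gluing the $i$-th boundary circle to $\gamma_i$ by a homeomorphism of degree $\varepsilon_i$. Attach two copies of $F$ to $S$, one along the $\gamma_i'$ and one along the $\gamma_i''$. If the interior of $F$ is triangulated finely enough, we get a simplicial map $\pi'$. It is locally injective because $\gamma_i'$ and $\gamma_i''$ are disjoint.

A painting always extends continuously over the first copy of $F$. Extending it over the second copy amounts to extending the difference of the two functions from $\partial F$ to a map $F\to\C^\times$. This is possible exactly when the total winding number along $\partial F$ vanishes.
\end{proof}

\begin{lem}[Products]\label{lem:product}
Consider the trivial three-sheeted cover of $S^1\times S^1$, and let $\gamma_1,\gamma_2$ be the two factors. Given integers $a_1,a_2,b_1,b_2$, there is a painting with
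\[
\wind_{12}(\gamma_i)=0,\qquad \wind_{13}(\gamma_i)=a_i,\qquad \wind_{23}(\gamma_i)=b_i\qquad(i=1,2)
\]
if and only if $a_1b_2=a_2b_1$.
\end{lem}

\begin{proof}
Let $(f_1,f_2,f_3)$ be such a painting. The function $g=(f_3-f_1)/(f_2-f_1)$ takes values in $\C\setminus\{0,1\}$. It pulls back the two standard generators of $H^1(\C\setminus\{0,1\};\Z)$ to the classes $(a_1,a_2)$ and $(b_1,b_2)$. The cup product of the generators vanishes, so $a_1b_2=a_2b_1$.

Conversely, this equation implies that the two classes are integer multiples $a\psi$ and $b\psi$ of the class of one map $\psi\colon S^1\times S^1\to S^1$. Let $g$ be the composition of $\psi$ with a loop in $\C\setminus\{0,1\}$ that winds $a$ times around $0$ and $b$ times around $1$. Then $(0,1,g)$ is the required painting.
\end{proof}

The equations obtained so far are homogeneous, so they are solved by zero. To force a combination of winding numbers to be a unit we use the braid group $B_6$, with standard generators $\tau_1,\dots,\tau_5$. Let $\omega\in B_6$ denote the full twist. We need the following theorem of Castel \cite{Cas16} (Theorem~4(ii) of the arXiv version); another proof is given in \cite{CKM19}.

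\begin{thm}[Castel]\label{thm:Castel}
If $\varphi\colon B_6\to B_6$ is a homomorphism with non-cyclic image, then there are $g\in B_6$, $\varepsilon\in\{\pm1\}$ and $k\in\Z$ such that $\varphi(\tau_i)=g\tau_i^{\varepsilon}g^{-1}\omega^k$ for all $i$.
\end{thm}

Add a generator $\delta$ and the relation $\delta=\tau_1^2$ to the standard presentation of $B_6$. Let $K_0$ be a triangulation of the presentation complex, and let $S_0\to K_0$ be the six-sheeted cover given by the projection $B_6\to\mathfrak{S}_6$. The generator $\delta$ is an embedded circle in $K_0$ over which the cover is trivial.

\begin{lem}[Units]\label{lem:unit}
For every painting of $S_0\to K_0$, the integer
\[
E:=\wind_{12}(\delta)-\wind_{34}(\delta)
\]
equals $\pm1$. There is a painting with $E=1$.
\end{lem}

\begin{proof}
A painting defines a map from $K_0$ to the space of six-element subsets of $\C$. If we number the points over the base point by their sheets, the induced map on fundamental groups is an endomorphism $\varphi$ of $B_6$ that commutes with the projection to $\mathfrak{S}_6$. Its image is not cyclic, so it has the form in Theorem~\ref{thm:Castel}. Since $\omega$ is a pure braid, the permutation of $g$ is central in $\mathfrak{S}_6$. Hence $g$ is pure. Winding numbers are homomorphisms on the pure braid group, and $\varphi(\delta)=g\tau_1^{2\varepsilon}g^{-1}\omega^{2k}$. Therefore $\wind_{12}(\delta)=\varepsilon+2k$ and $\wind_{34}(\delta)=2k$, which gives $E=\varepsilon$.

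As $K_0$ is two-dimensional, it has a map to the configuration space inducing the identity of $B_6$. The pullback of the tautological six-sheeted cover is $S_0$. This gives a painting with $E=1$.
\end{proof}

\subsection{The reduction}

\begin{thm}\label{thm:H10}
Given a polynomial with integer coefficients, one can compute an immersion that has a painting if and only if the polynomial has an integer zero.
\end{thm}

\begin{proof}
By introducing new unknowns, we replace the polynomial equation by a finite system of equations of the forms $x_i=1$, $x_i+x_j=x_k$ and $x_ix_j=x_k$. Take the disjoint union of the following immersions:
\begin{itemize}
\item one copy of $S_0\to K_0$;
\item for each unknown $x_i$, a trivial double cover of a circle, whose winding number we call $X_i$;
\item for each equation $x_ix_j=x_k$, a copy of the cover in Lemma~\ref{lem:product}.
\end{itemize}
We now impose linear equations by Lemma~\ref{lem:linear}. For $x_i=1$ we impose $X_i=E$, and for $x_i+x_j=x_k$ we impose $X_i+X_j=X_k$. For $x_ix_j=x_k$ we impose, on the corresponding torus,
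\[
\wind_{12}(\gamma_1)=\wind_{12}(\gamma_2)=0,\qquad (a_1,a_2,b_1,b_2)=(X_i,E,X_k,X_j).
\]

A painting of the resulting immersion has $E=\pm1$, and $X_iX_j=EX_k$ for each product equation. Thus $x_i=EX_i$ solves the system. Conversely, given a solution, Lemmas~\ref{lem:product} and~\ref{lem:unit} provide a painting of the disjoint union with $E=1$ and $X_i=x_i$ that satisfies all the linear equations. It extends by Lemma~\ref{lem:linear}.
\end{proof}

\section{The GKM graph of an immersion}\label{sec:graph}

In Sections~\ref{sec:graph}--\ref{sec:converse} we fix an immersion $\pi\colon S\to K$ and an integer $n\ge 39$.

\subsection{A polytope}

Let $\cR$ be the set of non-empty closed simplices of $S$. Write $\rho\sim\rho'$ if one of $\rho,\rho'$ contains the other. A subset of $\cR$ is \emph{admissible} if the images of its elements in $K$ are totally ordered by inclusion. An admissible set has at most $18$ elements.

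\begin{lem}\label{lem:equivalence}
On an admissible set, $\sim$ is an equivalence relation, and inequivalent simplices are disjoint.
\end{lem}

\begin{proof}
Suppose that $\pi(\rho)\subset\pi(\rho')$ and that $\rho$ meets $\rho'$. Then $\rho$ shares a vertex with the face of $\rho'$ over $\pi(\rho)$, so it equals that face. Hence two elements of an admissible set are related if and only if they meet.

Now let $\rho\sim\rho'\sim\rho''$. If $\rho'$ is contained in $\rho$ or in $\rho''$, then $\rho$ meets $\rho''$. Otherwise $\rho$ and $\rho''$ are faces of $\rho'$ with nested images, so they are nested.
\end{proof}

For a Delzant polytope in $\ft^*$ we write $\nu_\rho\in\ft$ for the primitive inward normal of a facet $\rho$. A set of facets with a common point will be called a \emph{cone}, since such sets index the cones of the normal fan. A maximal cone has $n$ elements.

\begin{lem}\label{lem:polytope}
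One can compute a Delzant polytope $\Delta\subset\R^n$ whose set of facets $\cF$ consists of three \emph{fiber facets} $\phi_1,\phi_2,\phi_3$ and of \emph{base facets}, with the following properties.
\begin{enumerate}
\item The set of base facets contains $\cR\sqcup\{\infty\}$. A subset of $\cR\sqcup\{\infty\}$ is a cone if and only if its intersection with $\cR$ is admissible.
\item We have $\nu_{\phi_1}+\nu_{\phi_2}+\nu_{\phi_3}=0$. The maximal cones are the unions of a cone of $n-2$ base facets with any two fiber facets.
\item Let $\beta$ be a cone of base facets, and let $c_\rho\in[0,2]$ for $\rho\in\beta$. Then there is $\zeta\in\R^n$ on which $\nu_{\phi_1},\nu_{\phi_2},\nu_{\phi_3}$ take the values $1,0,-1$, such that $\langle\nu_\rho,\zeta\rangle=c_\rho$ for $\rho\in\beta$ and $\langle\nu_\rho,\zeta\rangle\ge2$ for all other base facets.
\end{enumerate}
\end{lem}

\begin{proof}
Number the lifts of each simplex of $K$, and colour an element of $\cR$ by its dimension and its number. There are $18$ colours, and the elements of an admissible set have distinct colours. For each colour choose a Delzant polygon having pairwise disjoint sides indexed by the simplices of that colour. In the product of the polygons, every admissible set is a cone.

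For every non-admissible pair in $\cR$ that is a cone, blow up the corresponding face of codimension two. Among the sets of old facets, this removes exactly the cones that contain the pair. Admissibility is a condition on pairs, so afterwards the cones contained in $\cR$ are the admissible sets. Take the product with a cube of dimension $n-38$, and let $\infty$ be a facet coming from the cube. After scaling, we obtain a Delzant polytope
\[
\Delta_0=\{\xi\in\R^{n-2}: b_\rho+\langle\nu^0_\rho,\xi\rangle\ge0\text{ for all }\rho\},\qquad b_\rho\in\Z.
\]
For a positive integer $N$ let
\[
\Delta=\{(\xi,a_1,a_2): a_1,a_2\ge0,\ a_1+a_2\le1,\ \xi\in(1+Na_1)\Delta_0\}.
\]
This is a Delzant polytope, combinatorially the product of $\Delta_0$ and a triangle. Its base facets have normals $\nu_\rho=(\nu_\rho^0,Nb_\rho,0)$, and its fiber facets have normals $(0,1,0)$, $(0,0,1)$ and $(0,-1,-1)$. So (1) and (2) hold.

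For each cone $\beta$ of $\Delta_0$, choose a rational point $\xi_\beta$ in the relative interior of the corresponding face. Choose also rational vectors $\eta_{\beta,\rho}$ dual to the normals $\nu_\rho^0$, $\rho\in\beta$. The vector
\[
\zeta=\Big(N\xi_\beta+\sum_{\rho\in\beta}c_\rho\eta_{\beta,\rho},\ 1,\ 0\Big)
\]
satisfies (3) as soon as
\[
N\big(b_{\rho'}+\langle\nu^0_{\rho'},\xi_\beta\rangle\big)\ge2+2\sum_{\rho\in\beta}|\langle\nu^0_{\rho'},\eta_{\beta,\rho}\rangle|
\]
for all base facets $\rho'\notin\beta$. The coefficient of $N$ is positive, so we can compute an $N$ that works for all $\beta$.
\end{proof}

We extend $\sim$ to $\cF$ by letting each facet outside $\cR$ be related only to itself. By Lemma~\ref{lem:equivalence}, every cone $\sigma$ is partitioned into equivalence classes, which we call its \emph{blocks}. A \emph{word} in $\sigma$ is a non-empty sequence of distinct elements of one block.

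\subsection{The graph}

For a maximal cone $\sigma$, let $(e_\rho)_{\rho\in\sigma}$ be the basis of $\Z^n$ dual to $(\nu_\rho)_{\rho\in\sigma}$. We also use the letters $i,j,k$ for facets.

\begin{defn}\label{def:graph}
The graph $G(\pi)$ has the following vertices over each maximal cone $\sigma$:
\begin{itemize}
\item an \emph{outer vertex} $[j,i]$ for each ordered pair of distinct elements of $\sigma$;
\item an \emph{inner vertex} $(\rho_1,\dots,\rho_l)$ for each word in $\sigma$ of length $l\ge2$.
\end{itemize}
The \emph{short edges} join vertices over the same cone. They are:
\begin{itemize}
\item $[j,i]\to[j,k]$ of weight $e_k-e_i$, and $[j,i]\to[i,j]$ of weight $e_i-e_j$;
\item $[j,i]\to(j,i)$ of weight $e_i$, if $i\sim j$;
\item $(\rho_1,\dots,\rho_l)\to(\rho_1,\dots,\rho_l,k)$ of weight $e_k$;
\item $(\dots,\rho_a,\rho_{a+1},\dots)\to(\dots,\rho_{a+1},\rho_a,\dots)$ of weight $e_{\rho_{a+1}}-e_{\rho_a}$.
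\end{itemize}
Over each cone $\tau$ with $n-1$ elements there is one \emph{long edge} for each element $i\in\tau$, and one for each word $o$ in $\tau$. We call $i$ or $o$ its \emph{label}, and distinguish the element $i$ from the word $(i)$. A long edge has one end over each of the two maximal cones containing $\tau$. Over $\sigma=\tau\cup\{j\}$, it leaves with weight $e_j$ from the vertex
\[
\begin{cases}
[j,i] & \text{if the label is the element } i,\\
(j,o) & \text{if the label is a word $o$ whose letters are equivalent to } j,\\
o & \text{if the label is a word $o$ of length $\ge2$ whose letters are not},\\
[i,j] & \text{if the label is the word $(i)$ and } i\not\sim j.
\end{cases}
\]
\end{defn}

The two weights of a long edge are opposite, because they are the two primitive directions of an edge of $\Delta$. The weights at the vertices are
\begin{align}
&e_j,\quad e_i-e_j,\quad e_i,\quad e_k-e_i\ \ (k\ne i,j) &&\text{at }[j,i],\label{eq:outer}\\
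&e_{\rho_1},\quad e_{\rho_{a+1}}-e_{\rho_a}\ \ (a<l),\quad -e_{\rho_l},\quad e_k\ \ (k\ne\rho_1,\dots,\rho_l) &&\text{at }(\rho_1,\dots,\rho_l).\label{eq:inner}
\end{align}
Each list consists of $n+1$ pairwise linearly independent vectors that generate $\Z^n$. The vertices over one cone are connected by short edges, so $G(\pi)$ is connected. Hence $G(\pi)$ is an abstract GKM graph of valency $n+1$ and torus rank $n$, and it can be computed from $\pi$ and $n$.

\begin{example}
Definition~\ref{def:graph} makes sense for any Delzant polytope of dimension at least two, if we take all blocks to be singletons. For a triangle it gives a hexagon with three diagonals, which is the GKM graph of the variety of full flags in $\C^3$.
\end{example}

\section{From paintings to GKM spaces}\label{sec:construction}

We construct a family of projective varieties $X_p$, depending on a point $p_\rho\in\C$ for each facet $\rho$. The graph $G(\pi)$ asks for $p_\rho=p_{\rho'}$ where equivalent facets meet, and for $p_\rho\ne p_{\rho'}$ where inequivalent facets meet. In general no constant $p$ satisfies these conditions. In the symplectic category, however, $p$ may depend on the value of the moment map.

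\subsection{Parameters that depend on the moment map}

\begin{lem}\label{lem:twist}
Let $(M,\Omega)$ be a Hamiltonian $T$-manifold with moment map $\mu$, and let $P$ be a manifold. Let $\cX\subset M\times P$ be an invariant submanifold such that $\cX\to P$ is a submersion whose fibers are symplectic in $M$. For an open set $U\subset\ft^*$ and any smooth map $p\colon U\to P$, the set
\[
X=\{q\in\mu^{-1}(U):(q,p(\mu(q)))\in\cX\}
\]
is an invariant symplectic submanifold of $M$, of the same dimension as the fibers. At a fixed point it has the same tangent space as the fiber through that point.
\end{lem}

\begin{proof}
Let $q\in X$, let $V\subset T_qM$ be the tangent space of the fiber over $p(\mu(q))$, and let $V^\Omega$ be its symplectic complement. There is a unique linear map $h\colon T_{p(\mu(q))}P\to V^\Omega$ such that the tangent space of $\cX$ consists of the vectors $(v+h(a),a)$ with $v\in V$. The tangent space of the orbit of $q$ lies in $V$, so $d\mu\circ h=0$. It follows that the graph of $p\circ\mu$ is transverse to $\cX$, and that
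\[
T_qX=\{v+g(d\mu(v)):v\in V\},\qquad g:=h\circ dp.
\]
Under this identification with $V$, the form $\Omega$ becomes
\[
(v,v')\longmapsto\Omega(v,v')+\Omega\big(g(d\mu(v)),g(d\mu(v'))\big).
\]
Let $v$ be in its kernel. If $v'$ is tangent to the orbit, then $d\mu(v')=0$, and so $\Omega(v,v')=0$. This says that $d\mu(v)=0$. Then $\Omega(v,v')=0$ for all $v'\in V$, so $v=0$. The last claim holds because $d\mu$ vanishes at a fixed point.
\end{proof}

\subsection{The ambient space}

Write $\Delta=\{x: t_\rho(x)\ge0\text{ for all }\rho\in\cF\}$, where $t_\rho$ is affine with linear part $\nu_\rho$. Dilating $\Delta$ does not change $G(\pi)$. We may therefore assume that
\begin{equation}\label{eq:large}
\{\rho:t_\rho(x)<4\}\text{ is a cone whenever }\operatorname{dist}(x,\Delta)\le2.
\end{equation}
Put $A=n-\frac32$. Consider the polytope in $\R^n\times\R^{\cF}\times\R$, with coordinates $(x,(r_\rho),r)$, given by
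\begin{equation}\label{eq:W}
t_\rho(x)\ge0,\quad t_\rho(x)+r_\rho\ge1,\quad r_\rho\ge0,\quad r\ge0,\quad r+\sum_{\rho\in\cF}r_\rho\le A.
\end{equation}
Without the last inequality, this is locally a product of lines, half-lines and copies of the smooth polygon $\{t\ge0,\ r\ge0,\ t+r\ge1\}$. The function $r+\sum r_\rho$ is an integer at each vertex, and it takes the value $0$ or $\pm1$ on each primitive edge direction. As $A\notin\Z$, the polytope \eqref{eq:W} is Delzant.

Let $W$ be the associated projective toric manifold. The torus $T$ acts on $W$ with moment map $\mu_W=x$. Let $y_\rho,z_\rho,w_\rho,u,v$ be the homogeneous coordinates attached to the inequalities \eqref{eq:W}, in this order. A coordinate vanishes at a point exactly when its inequality is an equality at the toric moment image of the point. The monomials $z_\rho w_\rho$, $u$ and $v$ are sections of the same line bundle, and their ratios are $T$-invariant. So for $p\in\C^{\cF}$ the equations
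\begin{equation}\label{eq:Y}
z_\rho w_\rho=u-p_\rho v\qquad(\rho\in\cF)
\end{equation}
define a $T$-invariant subvariety $Y_p\subset W$.

For each pair of distinct facets $\rho\sim\rho'$, the ratio $[z_\rho:z_{\rho'}]$ is an equivariant rational section of a $\mathbb{P}^1$-bundle over $W$. Let $\tW\to W$ be the fiber product of these bundles. On the locus where no $z_\rho$ vanishes, the ratios lift $Y_p$ to $\tW$. We define $X_p\subset\tW$ to be the closure of this lift.

We equip $\tW$ with an invariant K\"ahler form, obtained by adding a small multiple of a fiberwise K\"ahler form to the pullback of the form on $W$. If the multiple is small enough, its moment map $\mu$ satisfies
\begin{equation}\label{eq:close}
|\mu-\mu_W|<1\qquad\text{and}\qquad|t_\rho\circ\mu-t_\rho\circ\mu_W|<\tfrac12\quad\text{for all }\rho.
\end{equation}

\begin{rem}
The reduced space of $Y_p$ at $x$ is the line with coordinates $[u:v]$, and it exists only if $\sum_\rho\max(0,1-t_\rho(x))\le A$. The value of $A$ is chosen so that it collapses before $x$ reaches an edge of $\Delta$. This is what produces the GKM condition.
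\end{rem}

\subsection{Local models}

For a cone $\sigma$, let $\tW_\sigma\subset\tW$ be the open set on which $y_\rho z_\rho\ne0$ for all $\rho\notin\sigma$, and let
\[
P_\sigma=\{p\in\C^{\cF}:\text{for }\rho,\rho'\in\sigma,\ p_\rho=p_{\rho'}\text{ if and only if }\rho\sim\rho'\}.
\]
This is a connected open subset of a linear subspace. For $p\in P_\sigma$ and a block $B$ of $\sigma$, we write $\ell_B=u-p_\rho v$, where $\rho\in B$.

\begin{lem}\label{lem:smooth}
The set $\cX_\sigma=\{(q,p)\in\tW_\sigma\times P_\sigma:q\in X_p\}$ is a closed complex submanifold of $\tW_\sigma\times P_\sigma$. The projection to $P_\sigma$ is a submersion with fibers of complex dimension $n+1$.
\end{lem}

\begin{proof}
We work in homogeneous coordinates, near a point of $Y_p$ at which $y_\rho z_\rho\neq0$ for $\rho\notin\sigma$. All charts below depend holomorphically on $p\in P_\sigma$. For $\rho\notin\sigma$ we solve \eqref{eq:Y} for $w_\rho$.

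\emph{Case 1: $u=v=0$ at the point.} Then $z_\rho w_\rho=0$, so $r_\rho=0$ or $r_\rho=1-t_\rho$. In both cases $r_\rho\le1$. We also have $\sum r_\rho=A>n-2$. Hence at least $n-1$ of the $w_\rho$ are non-zero, and their indices lie in $\sigma$. For these indices we solve \eqref{eq:Y} for $z_\rho$. At most one index of $\sigma$ remains, and if there is one we solve its equation for $u$. So $Y_p$ is smooth at the point, and no $z_\rho$ vanishes identically near it. For equivalent $\rho,\rho'\in\sigma$, the ratio $[z_\rho:z_{\rho'}]=[w_{\rho'}:w_\rho]$ is regular. Thus $X_p\to Y_p$ is an isomorphism near the point.

\emph{Case 2: $(u,v)\ne0$ at the point.} At most one $\ell_B$ vanishes, so the set $J=\{\rho:z_\rho=w_\rho=0\}$ lies in one block $B$. For $\rho\notin J$ we solve \eqref{eq:Y} for $z_\rho$ or for $w_\rho$. A ratio $[z_\rho:z_{\rho'}]$ is regular unless both indices lie in $J$. So we may assume that $J\neq\emptyset$. We take $\ell_B$ as a coordinate in place of $u$. Then $Y_p$ is locally the product of a smooth factor with
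\[
\{z_\rho w_\rho=\ell_B\text{ for all }\rho\in J\}.
\]
The preimage of this neighbourhood in $X_p$ is covered by open sets indexed by the orderings $(\rho_1,\dots,\rho_l)$ of $J$, on which the ratios $z_{\rho_{a+1}}/z_{\rho_a}$ are finite. On such a set, the functions
\begin{equation}\label{eq:chart}
z_{\rho_1},\quad z_{\rho_2}/z_{\rho_1},\quad\dots,\quad z_{\rho_l}/z_{\rho_{l-1}},\quad w_{\rho_l}
\end{equation}
are independent. The functions $z_\rho$ and $w_\rho$ for $\rho\in J$, the function $\ell_B$, and the ratios $z_{\rho_b}/z_{\rho_a}$ for $a<b$ are monomials in them. Hence \eqref{eq:chart} and the coordinates of the smooth factor form a chart.

In both cases the dimension is $\dim_\C W-|\cF|=n+1$.
\end{proof}

We say that a point of $\tW$ lies \emph{over} the cone $\sigma=\{\rho:y_\rho z_\rho=0\}$. The characters of $T$ that vanish on $\nu_\rho$ for all $\rho\in\sigma$ define regular functions that are non-zero at the point. So its orbit has dimension at least $n-|\sigma|$. By a \emph{curve} we mean a one-dimensional orbit of the complexified torus.

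\begin{lem}\label{lem:orbits}
Let $\sigma$ be a cone and let $p\in P_\sigma$.
\begin{enumerate}
\item If $|\sigma|=n$, the fixed points and curves of $X_p$ over $\sigma$ correspond bijectively to the vertices and short edges of $G(\pi)$ over $\sigma$.
\item If $|\sigma|=n-1$, the curves of $X_p$ over $\sigma$ correspond bijectively to the long edges over $\sigma$.
\end{enumerate}
These points and curves depend holomorphically on $p$. The weights at a fixed point are \eqref{eq:outer} or \eqref{eq:inner}, and the curve leaving it with weight $\alpha$ corresponds to the edge leaving the vertex with weight $\alpha$.
\end{lem}

\begin{proof}
Choose a maximal cone $\hat\sigma\supset\sigma$. For $\rho\notin\hat\sigma$ we normalize $y_\rho=z_\rho=1$ and eliminate $w_\rho$. The remaining coordinates are taken modulo
\[
(y_\rho,z_\rho,w_\rho,u,v)\longmapsto(\lambda_\rho y_\rho,\ \lambda_\rho^{-1}z_\rho,\ \lambda\lambda_\rho w_\rho,\ \lambda u,\ \lambda v),\qquad\lambda,\lambda_\rho\in\C^\times,
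\]
and $T$ acts by scaling $y_\rho$ with weight $e_\rho$. We determine the points over $\sigma$ that are fixed by the subtorus generated by the $\nu_\rho$, $\rho\in\sigma$. In (1) these are the fixed points, and in (2) they are the points of the curves.

Suppose first that $u=v=0$. Since $y_\rho$ and $w_\rho$ never vanish together, $z_\rho=0$ for all $\rho\in\sigma$. Hence $r_\rho=1-t_\rho$ for $\rho\in\sigma$, while $r_\rho=0$ for the other facets. This gives
\[
0\le t_\rho\le1\quad(\rho\in\sigma),\qquad\sum_{\rho\in\sigma}t_\rho=|\sigma|-A.
\]
If two of these numbers, say $t_i$ and $t_k$, were in $(0,1)$, then the function $y_iw_k/(y_kw_i)$ of weight $e_i-e_k$ would be non-zero at the point. This is impossible. So $t_i=\frac12$ for exactly one $i$. If $|\sigma|=n-1$, the other $t_\rho$ vanish, and we get one curve, to which we assign the label $i$. If $|\sigma|=n$, there is in addition exactly one $j$ with $t_j=1$, and we get the fixed point $[j,i]$. Near $[j,i]$ we normalize $y_i=y_j=1$ and $w_k=1$ for $k\ne j$. By Case~1 above, $z_j$, $w_j$, $v$ and the $y_k$ with $k\ne i,j$ are coordinates. Their weights are \eqref{eq:outer}, in this order.

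Suppose next that $(u,v)\ne0$. If $y_\rho w_\rho\ne0$ for some $\rho\in\sigma$, then one of the functions $y_\rho u/w_\rho$ and $y_\rho v/w_\rho$ of weight $e_\rho$ is non-zero, which is again impossible. Hence $y_\rho=0$, and so $r_\rho\ge1$, for all $\rho\in\sigma\setminus J$. This gives $|\sigma|-|J|\le A$. In other words, $|J|\ge2$ in (1) and $|J|\ge1$ in (2). By \eqref{eq:W}, every subset of a block satisfying this bound occurs. We normalize $v=1$, $y_\rho=1$ for $\rho\in J$, and $w_k=1$ for $k\in\sigma\setminus J$. The functions \eqref{eq:chart} and the $y_k$ with $k\in\sigma\setminus J$ then have the weights \eqref{eq:inner}. They form a chart in (1), and in (2) they do so together with $y_jz_j$, where $\hat\sigma=\sigma\cup\{j\}$. So each ordering of $J$ contributes exactly one fixed point in (1), and exactly one curve in (2). We assign to it the word $(\rho_1,\dots,\rho_l)$.

Finally, let $|\sigma|=n$. The part of $X_p$ over $\sigma$ is compact, so each curve in it is a coordinate axis at some fixed point. It remains to follow the axes.

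At $[j,i]$, the axes of $y_k$ and $w_j$ stay in $\{u=v=0\}$, and end at $[j,k]$ and $[i,j]$. The axis of $z_j$ lies over $\sigma\setminus\{j\}$ and has label $i$. On the axis of $v$ we have $z_i=(p_j-p_i)v$. If $i\not\sim j$, this axis lies over $\sigma\setminus\{i\}$ and has label $(j)$. If $i\sim j$, it stays over $\sigma$ and ends at $(j,i)$.

At $(\rho_1,\dots,\rho_l)$, the axis of $z_{\rho_1}$ lies over $\sigma\setminus\{\rho_1\}$ and has label $(\rho_2,\dots,\rho_l)$. The axis of $z_{\rho_{a+1}}/z_{\rho_a}$ ends at the vertex in which these two letters are exchanged. The axis of $w_{\rho_l}$ ends at $(\rho_1,\dots,\rho_{l-1})$ if $l\ge3$, and at $[\rho_1,\rho_2]$ if $l=2$. On the axis of $y_k$ we have $z_k=p_{\rho_1}-p_k$. If $k\not\sim\rho_1$, this axis lies over $\sigma\setminus\{k\}$ and has label $(\rho_1,\dots,\rho_l)$. If $k\sim\rho_1$, then $z_k/z_{\rho_l}=w_{\rho_l}/w_k$ vanishes on it, so it ends at $(\rho_1,\dots,\rho_l,k)$. All of this agrees with Definition~\ref{def:graph}.
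\end{proof}

\subsection{The construction}

\begin{lem}\label{lem:p}
If $\pi$ has a painting, then there is a smooth map $p\colon\R^n\to\C^{\cF}$ such that $p(x)\in P_\sigma$ whenever $\operatorname{dist}(x,\Delta)\le1$ and $t_\rho(x)\le2$ for all $\rho\in\sigma$.
\end{lem}

\begin{proof}
Let $f$ be a painting. For $\rho\in\cR$ put $O_\rho=\{x:\operatorname{dist}(x,\Delta)<2,\ t_\rho(x)<3\}$. Choose a continuous function $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,3]$ and $0$ on $[4,\infty)$. For $x\in\bigcup O_\rho$ and $a\in\{0,1,2\}$, let $m_a$ be the maximum of $\chi(t_\rho(x))$ over the simplices $\rho\in\cR$ of dimension $a$, or $0$ if there are none.

By \eqref{eq:large}, the simplices with $\chi(t_\rho(x))>0$ form an admissible set. So if $m_a>0$, those of dimension $a$ have a common image in $K$. Let $c_a$ be its barycenter. The convex combination
\[
g(x)=m_0c_0+(1-m_0)m_1c_1+(1-m_0)(1-m_1)m_2c_2
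\]
defines a continuous map $g\colon\bigcup O_\rho\to K$. If $x\in O_\rho$, then $m_{\dim\rho}=1$, and so $g(x)\in\pi(\rho)$. Let $p_\rho(x)$ be the value of $f$ at the point of $\rho$ over $g(x)$. On $O_\rho\cap O_{\rho'}$, the functions $p_\rho$ and $p_{\rho'}$ agree if $\rho\sim\rho'$. Otherwise they differ everywhere, by Lemma~\ref{lem:equivalence}.

Now convolve all $p_\rho$ with the same smooth kernel of small support. This preserves the equalities and inequalities on the compact sets given by $\operatorname{dist}(x,\Delta)\le1$ and $t_\rho,t_{\rho'}\le2$. Extend the resulting functions to $\R^n$ by cutoff functions. For the facets outside $\cR$, take distinct constants of larger modulus than all these functions.
\end{proof}

\begin{thm}\label{thm:sufficient}
If $\pi$ has a painting, then $G(\pi)$ is realizable.
\end{thm}

\begin{proof}
Let $p$ be as in Lemma~\ref{lem:p}, and put
\[
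X=\{q\in\tW:q\in X_{p(\mu(q))}\}.
\]
Given $q_0\in\tW$, let $\sigma=\{\rho:t_\rho(\mu(q_0))<2\}$. By \eqref{eq:large} and \eqref{eq:close}, $\sigma$ is a cone, $q_0\in\tW_\sigma$, and $p(x)\in P_\sigma$ for $x$ near $\mu(q_0)$. So near $q_0$ the set $X$ is given by the condition $(q,p(\mu(q)))\in\cX_\sigma$. By Lemmas~\ref{lem:smooth} and~\ref{lem:twist}, $X$ is a compact invariant symplectic submanifold of real dimension $2n+2$.

A vertex of $G(\pi)$ over $\sigma$ determines a family of fixed points of $\tW$ parametrized by the connected space $P_\sigma$. The moment map takes a constant value $x$ on this family, and $t_\rho(x)<2$ for $\rho\in\sigma$. Hence $p(x)\in P_\sigma$, and the member of the family with parameter $p(x)$ lies in $X$. By Lemma~\ref{lem:orbits}, this gives a bijection between the vertices of $G(\pi)$ and the fixed points of $X$. By Lemma~\ref{lem:twist}, the weights are \eqref{eq:outer} and \eqref{eq:inner}. So each component of $X$ is a Hamiltonian GKM space.

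Consider an invariant sphere in $X$. Each of its non-fixed points $q$ lies on a curve of $X_{p(\mu(q))}$, to which Lemma~\ref{lem:orbits} assigns an edge of $G(\pi)$. This edge depends locally constantly on $q$, because each of the families of curves is open in the fixed locus of its stabilizer in $\cX_\sigma$. So the sphere determines one edge. By the last assertion of Lemma~\ref{lem:orbits}, the poles of the sphere are the ends of this edge, and the weights agree. Thus the graph of $X$ is $G(\pi)$. Since $G(\pi)$ is connected and each component of $X$ contains a fixed point, $X$ is connected.
\end{proof}

\section{From GKM spaces to paintings}\label{sec:converse}

Now let $X$ be any Hamiltonian GKM space with graph $G(\pi)$, and let $\mu$ be its moment map. The symplectic class may be far from the one in Section~\ref{sec:construction}. We will find toric submanifolds of $X$ that are glued according to $S$, and show that their moment images are forced to overlap according to $K$.

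\subsection{Bounds on the moment map}

For $\rho\in\cF$ and $x\in\ft^*$ put
\[
h_\rho(x)=\langle\nu_\rho,x\rangle-\min_X\langle\nu_\rho,\mu\rangle .
\]
For a vertex $q$ we write $h_\rho(q)$ instead of $h_\rho(\mu(q))$. By Lemma~\ref{lem:polytope}(2), the sum $h_{\phi_1}+h_{\phi_2}+h_{\phi_3}$ is a constant $\lambda$. It is positive, as the summands are non-negative and non-constant on $\mu(X)$. The facets that \emph{occur} in $[j,i]$ are $i$ and $j$, and those that occur in an inner vertex are its letters.

\begin{lem}\label{lem:bounds}
Let $q$ be a vertex over $\sigma$ and let $\rho\in\sigma$. Then $0\le h_\rho(q)\le2\lambda$, and $h_\rho(q)=0$ if $\rho$ does not occur in $q$.
\end{lem}

\begin{proof}
If $\rho$ does not occur in $q$, then all weights at $q$ are non-negative on $\nu_\rho$, and (F2) gives $h_\rho(q)=0$.

For the upper bound we apply (F1) to the short edges. The edges between outer vertices show that $a_j:=h_j([j,i])$ does not depend on $i$, and that $\sum_{\rho\in\sigma}h_\rho$ takes the same value $s$ at all outer vertices over $\sigma$. In particular, $h_\rho\le s$ at these vertices. Along $[j,i]\to[i,j]$ the function $h_i$ increases from $s-a_j$ to $a_i$, so $s<a_i+a_j$. Taking for $i$ and $j$ the two fiber facets in $\sigma$, we get $s<2\lambda$.

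Let $\rho$ be a letter of an inner vertex $q$. Exchanging $\rho$ with the letter before it increases $h_\rho$. Once $\rho$ is the first letter, we can delete letters from the end, and finally pass to an outer vertex $[\rho,i]$, without changing $h_\rho$. Hence $h_\rho(q)\le a_\rho\le s$.
\end{proof}

\subsection{Toric submanifolds}

A \emph{chain} is a non-empty set of pairwise equivalent elements of $\cR\sqcup\{\infty\}$. Every chain $I$ is a cone, and we put $\nu_I=\sum_{\rho\in I}\nu_\rho$. The \emph{word of} an inner vertex is the vertex itself, and the word of $[j,i]$ is $(j)$. We say that a word in a cone \emph{ends in} $I$ if its letters form an entire block of that cone and its last $|I|$ letters are the elements of $I$.

For a nested family of chains $\bI=(I_1\subsetneq\dots\subsetneq I_l)$, let $V(\bI)$ be the set of vertices whose word ends in every $I_a$. Let $\fh$ be the span of $\nu_{I_1},\dots,\nu_{I_l}$.

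\begin{lem}\label{lem:toric}
The set $V(\bI)$ is the vertex set of a component of $G(\pi)^{\fh}$. The corresponding submanifold $Z(\bI)\subset X$ is toric. If $\bI'$ is a non-empty subfamily of $\bI$, then $Z(\bI)\subset Z(\bI')$. If neither of two chains $I,I'$ contains the other, then $Z(I)\cap Z(I')=\emptyset$.
\end{lem}

\begin{proof}
Let $q\in V(\bI)$. If $q=(\rho_1,\dots,\rho_b)$ is inner, the weights in \eqref{eq:inner} that vanish on $\fh$ are of three kinds:
\begin{itemize}
\item $e_{\rho_{a+1}}-e_{\rho_a}$, if $\rho_a$ and $\rho_{a+1}$ lie in the same members of $\bI$;
\item $e_k$, for $k$ outside the block of $q$;
\item $e_{\rho_1}$, if $\rho_1\notin I_l$.
\end{itemize}
If $q=[j,i]$, then $\bI$ consists of the single chain $\{j\}$, and the weights that vanish on $\fh$ are $e_i$ and the $e_k-e_i$. In both cases these weights are linearly independent. The short edges among them stay in $V(\bI)$, and they connect all vertices of $V(\bI)$ over a given maximal cone.

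Each long edge among them lies over a cone $\tau\supset I_l$, and its label is a word that ends in every $I_a$. Over every cone $\tau\supset I_l$ with $n-1$ elements there is a long edge with such a label, and by Definition~\ref{def:graph} both ends of any such edge lie in $V(\bI)$. The edge graph of the face of $\Delta$ given by $I_l$ is connected. Hence $V(\bI)$ is the vertex set of a component, and $Z(\bI)$ is toric by (F3) and (F4).

The inclusion follows from $V(\bI)\subset V(\bI')$. If $Z(I)\cap Z(I')$ is not empty, it is a union of components of the fixed locus of a subtorus, so it contains a vertex. The word of this vertex ends in both $I$ and $I'$, so these chains are nested.
\end{proof}

\begin{lem}\label{lem:overlap}
Let $\beta\subset\cR\sqcup\{\infty\}$ be a cone. For each block $B$ of $\beta$, let $\bI_B$ be a non-empty nested family of chains contained in $B$. Then the polytopes $\mu(Z(\bI_B))$ have a common point.
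\end{lem}

\begin{proof}
Enlarging $\bI_B$ makes $Z_B:=Z(\bI_B)$ smaller. So we may assume that $\bI_B$ consists of all final segments of an ordering of $B$. Then, for $\rho\in B$, the circle generated by $\nu_\rho$ fixes $Z_B$. Thus $h_\rho$ is a constant $c_\rho$ on $\mu(Z_B)$, and $0\le c_\rho\le2\lambda$ by Lemma~\ref{lem:bounds}.

A maximal cone contains $n-2\ge37$ base facets, while $|\beta|\le19$. Over a maximal cone containing $\beta\cup\{\phi_1,\phi_2\}$, choose an outer vertex $q_0=[j,i]$ such that $i$ and $j$ are base facets outside $\beta$. Let $\zeta$ be the vector given by Lemma~\ref{lem:polytope}(3) for the numbers $c_\rho/\lambda$, and put $x=\mu(q_0)+\lambda\zeta$. By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:x}
h_\rho(x)=c_\rho\ \text{ for }\rho\in\beta,\qquad h_\rho(x)\ge2\lambda\ \text{ for the other base facets},
\end{equation}
and $h_{\phi_1},h_{\phi_2},h_{\phi_3}$ take the values $\lambda,0,0$ at $x$. In particular, $h_\rho(x)\ge0$ for all $\rho$.

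We claim that $x\in\mu(Z_B)$ for every $B$. By convexity, it suffices to find for each $\xi\in\ft$ a vertex $q$ of $Z_B$ with $\langle\xi,\mu(q)\rangle\le\langle\xi,x\rangle$. Minimizing $\xi$ on the face of $\Delta$ given by $B$, we find a maximal cone $\sigma\supset B$ such that
\[
\xi=\sum_{\rho\in\sigma}m_\rho\nu_\rho,\qquad m_\rho\ge0\ \text{ for }\rho\notin B.
\]
Let $B'$ be the block of $\sigma$ that contains $B$. Since $B$ is a block of $\beta$, the set $B'\setminus B$ consists of base facets outside $\beta$. If $|B'|\ge2$, let $q$ be an ordering of $B'$ that ends with the given ordering of $B$. If $B'=\{j\}$, let $q=[j,i]$, where $i\in\sigma$ is a base facet outside $\beta$. In both cases $q$ is a vertex of $Z_B$.

For $\rho\in B$ we have $h_\rho(q)=c_\rho=h_\rho(x)$. A facet $\rho\in\sigma\setminus B$ either does not occur in $q$, or is a base facet outside $\beta$. In either case $h_\rho(q)\le h_\rho(x)$, by Lemma~\ref{lem:bounds} and \eqref{eq:x}. Therefore
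\[
\langle\xi,x-\mu(q)\rangle=\sum_{\rho\in\sigma}m_\rho\big(h_\rho(x)-h_\rho(q)\big)\ge0.\qedhere
\]
\end{proof}

\subsection{The painting}

\begin{thm}\label{thm:necessary}
If $G(\pi)$ is realizable, then $\pi$ has a painting.
\end{thm}

\begin{proof}
Let $S'$ and $K'$ be the barycentric subdivisions. The simplices of $S'$ are the chains $I\subset\cR$.

Let $\Theta$ be a non-empty nested family of simplices of $K'$. Let $\beta$ consist of $\infty$ and of all $\rho\in\cR$ such that $\pi(\rho)$ is a vertex of the largest member of $\Theta$. By Lemma~\ref{lem:polytope}(1), $\beta$ is a cone. Every chain $I$ with $\pi(I)\in\Theta$ lies in a block $B$ of $\beta$. The chains of this kind in a given block form a nested family $\bI_B$, because $\pi$ is injective on $B$. Put
\[
C(\Theta)=\mu(Z(\{\infty\}))\cap\bigcap_{\bI_B\ne\emptyset}\mu(Z(\bI_B)).
\]
This set is convex, and it is non-empty by Lemma~\ref{lem:overlap}. By Lemma~\ref{lem:toric}, $C(\Theta')\subset C(\Theta)$ whenever $\Theta\subset\Theta'$.

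The families $\Theta$ are the simplices of the second barycentric subdivision $K''$, and hence the vertices of the third one. Send each of these vertices to a point of $C(\Theta)$, and extend affinely to a map $x\colon K\to\ft^*$. For a simplex $\theta$ of $K'$, let $N_\theta\subset K$ be the closed set where the barycentric coordinate of the vertex $\theta$ of $K''$ is maximal. If $\kappa\in N_\theta$, then every vertex of the smallest simplex of the third subdivision containing $\kappa$ is a family that contains $\theta$. By convexity,
\begin{equation}\label{eq:carrier}
x(\kappa)\in C(\Theta)\qquad\text{whenever }\kappa\in\bigcap_{\theta\in\Theta}N_\theta.
\end{equation}
Define closed sets $N_I\subset S$ in the same way. They cover $S$, and $\pi$ is injective on each of them. Moreover, $\pi^{-1}(N_\theta)$ is the union of the $N_I$ with $\pi(I)=\theta$.

For $s\in N_I$, let $O(s)\in X/T$ be the orbit in $Z(I)$ with moment image $x(\pi(s))$. By \eqref{eq:carrier} and (F3) it exists, is unique, and depends continuously on $s\in N_I$. If $s\in N_I\cap N_{I'}$ with $I\neq I'$, then the two chains are nested, and \eqref{eq:carrier} gives $x(\pi(s))\in\mu(Z(I,I'))$. Since $Z(I,I')\subset Z(I)\cap Z(I')$, the two definitions of $O(s)$ agree. So $O\colon S\to X/T$ is continuous.

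Let $s\ne s'$ have the same image $\kappa\in N_\theta$. Then $s\in N_I$ and $s'\in N_{I'}$ for distinct chains $I,I'$ over $\theta$. They have the same cardinality, so they are not nested. By Lemma~\ref{lem:toric}, $O(s)\ne O(s')$. By the same lemma, $O(s)$ always differs from the orbit of $Z(\{\infty\})$ over $x(\pi(s))$. In particular, $x(K)$ lies in the set $D$ of Theorem~\ref{thm:KT}.

Let $F\colon\mu^{-1}(D)/T\to S^2$ be the second component of the homeomorphism in that theorem. The set $D_\infty=D\cap\mu(Z(\{\infty\}))$ is convex. Hence there is a continuous map $R\colon D_\infty\to SO(3)$ such that $R(y)$ moves the value of $F$ on the orbit of $Z(\{\infty\})$ over $y$ to the north pole. The map
\[
f(s)=R\big(x(\pi(s))\big)\,F(O(s))
\]
is continuous, is injective on the fibers of $\pi$, and avoids the north pole. After stereographic projection it is a painting.
\end{proof}

\section{Applications to realizability}\label{sec:applications}

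\subsection{The Hamiltonian case}

\begin{thm}\label{thm:main}
Fix $d\ge40$. Given a polynomial $Q$ with integer coefficients, one can compute an abstract GKM graph $G_Q$ of valency $d$ and torus rank $d-1$ that is realizable if and only if $Q$ has an integer zero. Consequently, no algorithm decides the realizability of such graphs.
\end{thm}

\begin{proof}
Let $\pi$ be the immersion attached to $Q$ by Theorem~\ref{thm:H10}, and let $G_Q=G(\pi)$ with $n=d-1$. The first claim follows from Theorems~\ref{thm:sufficient} and~\ref{thm:necessary}. The second follows from the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70} that the existence of an integer zero is undecidable.
\end{proof}

\begin{example}
If $\pi$ is the double cover of Example~\ref{ex:BU}, then $G(\pi)$ is an explicit graph whose realization is obstructed by the Borsuk--Ulam theorem.
\end{example}

\subsection{Criteria from Gromov--Witten theory}

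A \emph{computable list of tests} is an algorithm that takes an abstract GKM graph and a natural number and returns ``pass'' or ``fail'', such that a realizable graph passes for every number.

\begin{cor}\label{cor:tests}
For every computable list of tests and every $d\ge40$, infinitely many non-realizable graphs of valency $d$ and torus rank $d-1$ pass all the tests.
\end{cor}

\begin{proof}
Suppose that there are only finitely many. Given $Q$, first check whether $G_Q$ is one of them. If it is not, search in parallel for an integer zero of $Q$ and for a test that $G_Q$ fails. By Theorem~\ref{thm:main}, exactly one of the two searches terminates. This would decide Hilbert's tenth problem.
\end{proof}

A \emph{moment map} on an abstract GKM graph is a map from its vertices to $\ft^*$ that satisfies (F1). Its existence is decidable by linear programming, and the existence of a compatible connection is a finite check. If both exist, the localization formula \cite{LS17,Hir23,HM25} defines equivariant Gromov--Witten invariants of the graph, with insertions in its equivariant cohomology. Each invariant is a finite sum of explicit rational functions whose coefficients are Hodge integrals, so it is computable \cite{Fab99}. By the \emph{numerical Kontsevich--Manin axioms} we mean the fundamental class, divisor and WDVV equations among these invariants.

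\begin{cor}\label{cor:GW}
For every $d\ge40$ there are infinitely many non-realizable graphs of valency $d$ that admit a compatible connection and a moment map, and whose equivariant Gromov--Witten invariants in all genera are polynomials satisfying the numerical Kontsevich--Manin axioms.
\end{cor}

\begin{proof}
These conditions hold for realizable graphs \cite{Hir23,HM25}. Their instances can be enumerated, and each instance can be checked by a finite computation. So they form a computable list of tests, and Corollary~\ref{cor:tests} applies.
\end{proof}

\subsection{The projective case}

For projective varieties, the graph bounds the size of a realization.

\begin{thm}\label{thm:projective}
There is an algorithm that decides whether an abstract GKM graph of torus rank $n$ is the GKM graph of a smooth projective variety with an algebraic action of $(\C^\times)^n$.
\end{thm}

\begin{proof}
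Let the graph $G$ have valency $d$. If it has no moment map, the answer is negative. Otherwise we can compute a map $\varphi$ from the vertices to $\Z^n$ whose increment along each edge is a positive integer multiple of the weight. Suppose that $X$ is a projective realization.

We first show that $\varphi$ is the restriction of a class in $H^2_T(X;\Z)$. Order the fixed points by a generic component of a moment map of $X$. If a fixed point has exactly one downward edge, Morse theory \cite{Kir84} gives an integral class of degree two that restricts to the weight of this edge at that point, and to zero at all earlier points. Subtract a constant from $\varphi$, so that it vanishes at the minimum. At the first vertex where it does not vanish, its value is an integer multiple of each downward weight. So there is only one downward edge, and we can subtract an integer multiple of the corresponding class. The increments remain integer multiples of the weights, and we conclude by induction.

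By the Bia\l{}ynicki-Birula decomposition $X$ is rational, so $H^2(X;\Z)=\operatorname{Pic}(X)$. Hence there is a linearized line bundle $L$ whose equivariant first Chern class restricts to $\varphi$. It has positive degree on the finitely many invariant curves. These generate the cone of curves, so $L$ is ample by Kleiman's criterion.

The numbers $L^d$ and $L^{d-1}\cdot K_X$ can be computed from $G$ and $\varphi$ by localization. The effective Matsusaka theorem \cite{Siu93} gives an integer $k$, computable from these numbers and $d$, such that $kL$ is very ample. We have $h^0(kL)\le e+d$, where $e=k^dL^d$. The weights of $H^0(kL)$ lie in the convex hull of the weights of $kL$ at the fixed points. Thus $X$ embeds equivariantly, with degree $e$, into the projectivization of a representation taken from a finite computable list. Being smooth, its image is cut out as a scheme by forms of degree $e$ \cite{Mum70}.

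For each representation in the list, consider the following statement: some linear space of forms of degree $e$ defines a smooth invariant subscheme of pure dimension $d$, whose fixed points, tangent weights and invariant curves are those prescribed by $G$. This is a first-order sentence over $\C$. Indeed, an edge of weight $\alpha$ is witnessed by a point fixed by $\ker\alpha$ whose limits under a chosen one-parameter subgroup are the ends of the edge, and these limits are the extreme non-zero weight components of the point. Such a subscheme is connected, because $G$ is connected and each component contains a fixed point. By Tarski's theorem \cite{Tar51}, the truth of each of these finitely many sentences is decidable.
\end{proof}

We have not tried to optimize the bound $40$ in Theorem~\ref{thm:main}, which comes from the use of $18$ polygons in Lemma~\ref{lem:polytope}. Our argument says nothing about small valencies.

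\begin{question}
What is the smallest valency in which Hamiltonian realizability of GKM graphs is undecidable?
\end{question}

\end{document}
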